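\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}
\setenumerate{label=(\roman*),leftmargin=*}

\newcommand{\qCat}{\underline{\smash{\mathrm{qCat}}}}
\newcommand{\Cat}{\underline{\mathrm{Cat}}}
\newcommand{\sSet}{\underline{\mathrm{sSet}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\iso}{\mathbb{I}}
\DeclareMathOperator{\Hom}{Hom}
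\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{The weak 2-limits of quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N60; Secondary 18A30, 18N10, 55U35}

\begin{document}

\begin{abstract}
Riehl and Verity proved that the 2-category of quasi-categories has weak comma objects and certain weak cotensors. We give a necessary and sufficient condition on an arbitrary weight for this 2-category to have all weak 2-limits with that weight. It consists of a lifting property for arrow quasi-categories and a stability condition on fundamental groups. The second part is automatic for weights indexed by ordinary categories. Existence may be tested on $(2,1)$-categories, and it then follows in the homotopy 2-category of every $\infty$-cosmos.

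The resulting class of weights neither contains nor is contained in the class generated by products, inserters, inverters, and retracts. New limits arise, for instance, from the idempotent ideals of a monoid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Joyal's 2-category $\qCat_2$ has quasi-categories as objects, functors as 1-cells, and homotopy classes of natural transformations as 2-cells. Riehl and Verity \cite{RV15} showed that much of the category theory of quasi-categories can be carried out inside it. Their development rests on an existence theorem \cite[\S3.3]{RV15}: $\qCat_2$ has weak comma objects, weak cotensors by free categories and by the generic isomorphism, and weak pullbacks along isofibrations. A 2-limit is \emph{weak} when the comparison functor into the category of cones is only required to be \emph{smothering}, that is, surjective on objects, full, and conservative.

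This theory was later extended to the homotopy 2-category of any $\infty$-cosmos \cite[Chapter~3]{RV22}. Raptis \cite{Rap} has proven analogous results for higher homotopy categories, and Lack and Rosick\'y \cite{LR} have studied weak limits relative to a general class of comparison maps. In the negative direction, it is noted in \cite[3.3.12]{RV15} that $A^{\two\times\two}$ need not be a weak cotensor. This excludes one candidate but says nothing about others. We know of no earlier result that decides, for a general weight, whether the weak 2-limits exist.

In this paper we give such a criterion. Let $W$ be a weight on any small 2-category, and call $W$ \emph{admissible} if every diagram in $\qCat_2$ has a weak $W$-weighted 2-limit. Our main result, Theorem~\ref{thm:main}, shows that the following are equivalent:
\begin{itemize}
\item $W$ is admissible;
\item the homotopy 2-category of every $\infty$-cosmos has all weak $W$-weighted 2-limits;
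\item every diagram of $(2,1)$-categories has a weak $W$-weighted 2-limit;
\item $W$ \emph{lifts arrows} and its idempotent is \emph{stable}.
\end{itemize}
To say that $W$ lifts arrows is to say that it is projective with respect to the smothering functors $h(D^\two)\to(hD)^\two$, for all diagrams $D$. This property produces a homotopy idempotent $\theta$ on a presentation of $W$ by generators and relations. Stability asks that $\theta$ and $\theta^2$ have the same image on the fundamental groups of hom-spaces.

Although a weak 2-limit is specified one diagram at a time, with no functoriality, the proof shows that all of them are computed by a single simplicial weight. When $W$ is indexed by an ordinary category, as all the weights of \cite[\S3.3]{RV15} are, more is true. Stability is automatic, and the weak 2-limit is necessarily the homotopy weighted limit (Theorem~\ref{thm:ordinary}).

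\subsection{A natural conjecture}

Call a weight \emph{cellular} if it is built by adjoining objects, adjoining arrows, and inverting arrows. The corresponding limits are iterated products, inserters, and inverters. Comma objects and the cotensors listed above are of this kind, and the arguments of \cite{RV15} extend routinely to show that all cellular weights are admissible. The retracts of cellular weights are exactly the weights that are projective with respect to \emph{all} smothering functors. By analogy with the theory of flexible limits \cite{BKPS}, one might expect these to be the admissible weights.

Both implications are false. An ideal $I$ in a monoid with zero determines a limit, its \emph{annihilator}, and we prove that this is admissible if and only if $I^2=I$. Unless $I$ is trivial, its weight is not a retract of a cellular one. This example is modelled on Keller's counterexample to the smashing conjecture \cite{Kel}; see also \cite{HS}. In the other direction, the unsplittable homotopy idempotent of Freyd and Heller \cite{FH} yields a retract of a cellular weight that is not admissible.

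These counterexamples are indexed by 2-categories. For weights indexed by ordinary categories we prove that every retract of a cellular weight is admissible, but we do not settle the converse. Nor do we classify limits that exist only for a restricted class of diagrams, such as pullbacks along isofibrations.

\subsection{Outline}

Section~\ref{sec:background} fixes notation and replaces the indexing 2-category by a simplicial category on which every diagram is coherent. In section~\ref{sec:arrows} we introduce the arrow lifting property and construct the idempotent $\theta$.

In section~\ref{sec:classification} we form the telescope of $\theta$ and prove the main theorem. The idea that fundamental groups govern the splitting of an unpointed homotopy idempotent is classical \cite{FH,Geo}. So is the version of Whitehead's theorem for free homotopy classes that we use \cite{MMS,AC}. We prove the forms of these results that we need. Section~\ref{sec:examples} contains the examples and counterexamples.

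\section{Background on weights}\label{sec:background}

Our notation follows \cite{RV15}. We identify categories with their nerves, and write $h\colon\sSet\to\Cat$ for the left adjoint to the nerve, $\two$ for the generic arrow, and $\iso$ for the generic isomorphism. Applying $h$ to the hom-spaces of a simplicial category $\K$ gives its homotopy 2-category $h_*\K$. Thus $\qCat_2=h_*\qCat_\infty$ has hom-categories $h(B^A)$. The sets $[A,B]$ of isomorphism classes in these categories are the hom-sets of $\Ho(\qCat)$. For vertices $x,y$ of a quasi-category $A$, we write $\Hom_A(x,y)$ for the right hom-space of \cite[\S1.2.2]{HTT}.

Throughout, $\A$ is a small 2-category with underlying category $\A_0$, and $W\colon\A\to\Cat$ is a 2-functor, called a \emph{weight}.

\subsection{Weak 2-limits}

\begin{defn}[weak 2-limits]
For a 2-functor $F\colon\A\to\Cat$, let $\{W,F\}$ be the category of 2-natural transformations $W\to F$ and modifications. A \emph{weak $W$-limit} of a 2-functor $D\colon\A\to\mathcal C$ is an object $P$ with a cone $W\to\mathcal C(P,D-)$ such that the induced functor
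\[
\mathcal C(K,P)\longrightarrow\{W,\mathcal C(K,D-)\}
\]
is smothering for every object $K$. When $\mathcal C=\qCat_2$ we call $D$ a \emph{diagram}, and this functor takes the form $h(P^K)\to\{W,h(D^K)\}$. The weight $W$ is \emph{admissible} if every diagram has a weak $W$-limit.
\end{defn}

Weak limits are unique up to equivalence \cite[3.3.5]{RV15}. Note also that a smothering functor induces a bijection on isomorphism classes of objects.

\begin{rec}\label{rec:facts}
We use the following facts about a quasi-category $A$, from \cite[\S2.3, 3.3.9, 3.3.12]{RV15}.
\begin{enumerate}
\item An edge of $A^K$ is invertible if and only if its components are.
\item A conservative isofibration has the right lifting property against $\two\to\iso$.
\item Restriction is a trivial fibration from $A^\iso$ onto the full sub-quasi-category of $A^\two$ spanned by the isomorphisms.
\item If $C$ is a free category then $h(A^C)\to(hA)^C$ is smothering. In particular, a sequence or tower in $A$ is determined up to isomorphism by the homotopy classes of its transition maps.
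\end{enumerate}
\end{rec}

\begin{obs}[$J$-fibrations]\label{obs:J}
Let $J$ consist of the inner horn inclusions and the inclusions $\partial\Delta^n\to\Delta^n$ for $n=1,2$. These are all bijective on vertices. A \emph{$J$-fibration} is a map with the right lifting property against $J$.

For a quasi-category $A$, the map $A\to hA$ is a $J$-fibration that is bijective on vertices. It is also a conservative isofibration. Conversely, if $C$ is a category and $A\to C$ is a $J$-fibration that is bijective on vertices, then $A$ is a quasi-category and $hA\cong C$. Both statements follow from the description of $hA$ by edges and triangles.
\end{obs}

\begin{obs}[truncation]\label{obs:trunc}
A \emph{$(2,1)$-category} is a quasi-category whose hom-spaces are 1-types. Let $\tau A$ be the 3-coskeleton of a quasi-category $A$. This is a quasi-category, since a horn $\Lambda^n_k$ is at most 3-dimensional when $n\le4$ and contains the 3-skeleton of $\Delta^n$ when $n\ge5$. Its hom-spaces are 2-coskeletal, so it is a $(2,1)$-category.

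Because $\tau$ preserves products, it is a simplicial functor and the unit $\eta\colon A\to\tau A$ is simplicially natural. The unit is bijective on simplices of dimension at most 3. It therefore induces isomorphisms on $\pi_0$ and $\pi_1$ of hom-spaces, and isomorphisms $hA\cong h(\tau A)$ and $h(A^\two)\cong h((\tau A)^\two)$.
\end{obs}

\subsection{Simplicial weights}

A diagram need not come from a simplicial functor on $\A$, since it respects the relations among 2-cells only up to homotopy. We deal with this by resolving $\A$.

\begin{lem}[resolutions]\label{lem:resolution}
There is a small category $\bA$ enriched in quasi-categories, with $h_*\bA=\A$, having the following property. If $\K$ is enriched in quasi-categories, then every 2-functor $\A\to h_*\K$ is induced by a simplicial functor $\bA\to\K$.
\end{lem}

\begin{proof}
Let $\Sigma L$ be the simplicial category with two objects and a single non-trivial hom-space $L$. The small object argument for the maps $\Sigma j$, $j\in J$, gives a factorisation $\A_0\to\bA\to\A$ in which the second functor is a $J$-fibration on each hom-space. Passage to underlying categories has a right adjoint and inverts each $\Sigma j$, so $\bA$ has underlying category $\A_0$. By Observation~\ref{obs:J}, its hom-spaces are quasi-categories and $h_*\bA=\A$.

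A 2-functor $\A\to h_*\K$ gives a functor $\A_0\to\K$. This extends over $\bA$ as required, because $\K\to h_*\K$ is a $J$-fibration on each hom-space.
\end{proof}

We fix such an $\bA$. When $\A$ is an ordinary category we take $\bA=\A$.

\begin{rec}[the projective model structure]
A \emph{simplicial weight} is a simplicial functor $\bA\to\sSet$. For a map $j$ of simplicial sets, a \emph{$j$-cell} is a map $\bA(a,-)\times j$. Simplicial weights form a model category whose fibrations and weak equivalences are defined pointwise in the Joyal model structure. Its cofibrations are generated by the cells on the inclusions $\partial\Delta^n\to\Delta^n$. A \emph{cell complex} is obtained from the empty weight by a countable composite of pushouts of coproducts of these generators.

This model structure exists by transfer, and it is enriched over the Joyal model structure, since the latter is cartesian with all objects cofibrant. We write $\{X,E\}$ for its hom-spaces. For fibrant $E$, the functor $\{-,E\}$ carries cofibrations between cofibrant weights to isofibrations, and weak equivalences between them to equivalences. For cofibrant $X$, the functor $\{X,-\}$ preserves trivial fibrations.

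A fibrant simplicial weight $E$ takes values in quasi-categories and so determines a diagram, also denoted $E$. We regard a 2-functor $F\colon\A\to\Cat$ as a simplicial weight by restriction along $\bA\to\A$. Maps $X\to F$ then correspond to 2-natural transformations $hX\to F$, and there is a \emph{comparison functor} $h\{X,E\}\to\{hX,hE\}$.
\end{rec}

\begin{lem}\label{lem:conservative}
If $X$ is cofibrant and $E$ is fibrant, the comparison functor is conservative.
\end{lem}

\begin{proof}
An edge with invertible image is a map $X\to E^\two$ that lands in the full sub-quasi-categories of isomorphisms. It lifts to $E^\iso$ by \ref{rec:facts}(iii), so the edge is invertible.
\end{proof}

\begin{defn}[models]
A \emph{model} of $W$ is a cofibrant simplicial weight $Y$, with an identification $hY=W$, such that $h\{Y,E\}\to\{W,hE\}$ is smothering for every fibrant $E$ of any size.
\end{defn}

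The only property of an $\infty$-cosmos $\K$ that we need is that it is enriched in quasi-categories and has all simplicial limits weighted by cell complexes \cite[\S6.2]{RV22}. The basic example is $\qCat_\infty$.

\begin{prop}\label{prop:model}
If $W$ has a model, then $h_*\K$ has all weak $W$-limits for every $\infty$-cosmos $\K$.
\end{prop}

\begin{proof}
Let $Y$ be a model and choose a trivial fibration $Y'\to Y$ from a cell complex. It has a section $\sigma$. Given a 2-functor $\A\to h_*\K$, lift it to $D\colon\bA\to\K$ and let $P$ be the limit of $D$ weighted by $Y'$. For an object $K$, put $E=\K(K,D-)$. Then
\[
\K(K,P)\cong\{Y',E\}\xrightarrow{\ \sigma^*\ }\{Y,E\}
\]
is an equivalence and a split epimorphism. The composite
\[
h\K(K,P)\longrightarrow h\{Y,E\}\longrightarrow\{W,hE\}
\]
is therefore smothering. It is 2-natural in $K$, and so is induced by a cone with summit $P$.
\end{proof}

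\section{Lifting arrows}\label{sec:arrows}

We now isolate a necessary condition for admissibility and extract a homotopy idempotent from it.

\subsection{A necessary condition}

\begin{defn}[lifting arrows]
The weight $W$ \emph{lifts arrows} if, for every diagram $D$, every 2-natural transformation $W\to(hD)^\two$ factors through $h(D^\two)\to(hD)^\two$.
\end{defn}

This is the surjectivity part of Heller's strongness axiom \cite{Hel}, in the strict form used in \cite{Arl}, for the 2-functors $K\mapsto\{W,h(D^K)\}$ at $K=\Delta^0$.

\begin{lem}\label{lem:necessary}
If every diagram of $(2,1)$-categories has a weak $W$-limit, then $W$ lifts arrows.
\end{lem}

\begin{proof}
By Observation~\ref{obs:trunc} we may replace $D$ by $\tau D$, and so assume that it has a weak limit $P$. A transformation $W\to(hD)^\two$ is an arrow of $\{W,hD\}$. Since $hP\to\{W,hD\}$ is smothering, this arrow is the image of an edge $\two\to P$. Restricting the limit cone along that edge gives the required lift $W\to h(D^\two)$.
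\end{proof}

\begin{lem}\label{lem:flexible}
If $W$ lifts arrows, then the set-valued functor $\ob W$ on $\A_0$ is a retract of a coproduct of representables.
\end{lem}

\begin{proof}
It suffices to split an arbitrary pointwise surjection $V\to\ob W$. Define an $n$-simplex of $D(a)$ to be an $n$-simplex of $W(a)\times\two$ with the following labels. Each of its edges that runs from a vertex $(x,0)$ to a vertex $(y,1)$ carries an element of $V(a)$ lying over $x$.

This construction is functorial in $a\in\A_0$. The projection $D(a)\to W(a)\times\two$ is a trivial fibration, since vertices lift uniquely, edges lift by surjectivity, and higher simplices lift uniquely once their boundaries have been lifted. Composition with an equivalence is fully faithful on the hom-categories of $\qCat_2$. So $D$ extends uniquely to a diagram for which the projection is 2-natural, and then $hD\cong W\times\two$.

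Lift the canonical transformation $W\to(W\times\two)^\two$ to $h(D^\two)$. The lift assigns to each object $x$, naturally in $\A_0$, an edge of $D$ from $(x,0)$ to $(x,1)$. The labels of these edges define a section of $V\to\ob W$.
\end{proof}

\subsection{The idempotent of a weight}

In this subsection we assume that $W$ lifts arrows.

\begin{defn}[presentations]\label{defn:presentation}
Let $X_0$ be the simplicial left Kan extension of $\ob W$ along $\A_0\to\bA$. Its vertices are the objects of $W$, and it is cofibrant by Lemma~\ref{lem:flexible}. Attach $J$-cells to factor the canonical map as
\[
X_0\longrightarrow X\longrightarrow W,
\]
with the second map a pointwise $J$-fibration. We call $X$ a \emph{presentation} of $W$: its 1-dimensional cells are generators and its $\partial\Delta^2$-cells are relations. By Observation~\ref{obs:J}, $X$ is fibrant and cofibrant and $hX=W$.
\end{defn}

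\begin{obs}\label{obs:cones}
If $E$ is fibrant, every cone $c\colon W\to hE$ equals $hf$ for some $f\colon X\to E$. Indeed, the action of $c$ on objects defines $f$ on $X_0$, and this extends over the $J$-cells because $E\to hE$ is a pointwise $J$-fibration.
\end{obs}

A modification $hf\to hg$ need not lift to an edge $f\to g$, since $f$ and $g$ may witness the relations by incompatible homotopies. The next result removes this obstruction for all $f$ and $g$ at once.

\begin{prop}\label{prop:theta}
There is a map $\theta\colon X\to X$ with $h\theta=\id_W$ such that, for every fibrant $E$ and all $f,g\colon X\to E$, each modification $hf\to hg$ is the image of an edge $f\theta\to g\theta$ of $\{X,E\}$.
\end{prop}

\begin{proof}
Use the small object argument to construct a factorisation
\[
X\times\partial\Delta^1\longrightarrow C\longrightarrow W\times\two,
\]
attaching only those $J$-cells whose simplex $\Delta^n\to W(a)\times\two\to\two$ is not constant. In such a simplex the preimages of $0$ and $1$ omit the last and first vertex respectively, so they lie in the boundary or inner horn along which the cell is attached. The fibres of $C$ over $0$ and $1$ are therefore still $X$. Lifting problems within a fibre can already be solved in $X$, so $C\to W\times\two$ is a pointwise $J$-fibration. Hence $C$ is fibrant and $hC=W\times\two$.

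Lift the canonical transformation $W\to(hC)^\two$ to $h(C^\two)$, and apply Observation~\ref{obs:cones} to $C^\two$. The result is a map $k\colon X\times\Delta^1\to C$ over $W\times\two$. Its two ends are maps $\theta_0,\theta_1\colon X\to X$ over $W$.

A modification $\alpha\colon hf\to hg$ is a map $W\times\two\to hE$. Since $E\to hE$ is a pointwise $J$-fibration, the pair $(f,g)$ extends to a map $C\to E$ lying over $\alpha$. Its composite with $k$ is an edge $f\theta_0\to g\theta_1$ with image $\alpha$. The same construction for the identity of $hg$ gives an edge $g\theta_0\to g\theta_1$, which is invertible by Lemma~\ref{lem:conservative}. Composing the first edge with the inverse of the second shows that $\theta=\theta_0$ has the required property.
\end{proof}

\begin{ntn}[homotopies over the identity]\label{ntn:sim}
Let $f,g\colon Z\to E$ be maps from a cofibrant weight to a fibrant one. We write $f\sim g$ if $hf=hg$ and some edge $f\to g$ of $\{Z,E\}$ has the identity modification as its image. Such an edge is invertible by Lemma~\ref{lem:conservative}. So $\sim$ is an equivalence relation, compatible with composition on either side. It has three further properties.
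\begin{enumerate}
\item If $p\colon E\to E'$ is a trivial fibration between fibrant weights with $hp$ invertible, and $pf\sim pg$, then $f\sim g$. This holds because $\{Z,p\}$ is a trivial fibration.
\item If $j\colon Z\to Z'$ is a cofibration with $hj$ invertible, and $f\sim gj$ for some $g\colon Z'\to E$, then $f=g'j$ for some $g'\sim g$. This holds because $\{j,E\}$ is an isofibration.
\item If $Z$ is fibrant and $f\sim g$, then $f$ and $g$ induce freely homotopic maps on each hom-space. This holds because the components of the edge are homotopic to identities.
\end{enumerate}
\end{ntn}

Applying Proposition~\ref{prop:theta} to $f=\theta$ and $g=\id_X$ gives $\theta^2\sim\theta$. We call any $\theta$ as in that proposition an \emph{idempotent of $W$}.

\begin{defn}[stability]
For an edge $\phi\colon x\to y$ of a quasi-category $A$, write $\pi(\phi)=\pi_1(\Hom_A(x,y),\phi)$. The idempotent $\theta$ is \emph{stable} if, for every edge $\phi$ of every $X(a)$, the homomorphisms
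\[
\theta_*\colon\pi(\theta\phi)\to\pi(\theta^2\phi)
\qquad\text{and}\qquad
\theta^2_*\colon\pi(\phi)\to\pi(\theta^2\phi)
\]
have the same image.
\end{defn}

We say that a map of fibrant weights is \emph{$\pi$-surjective} if it induces surjections on all the groups $\pi(\phi)$. It is enough to check this for one edge in each homotopy class.

\section{The classification of weak 2-limits}\label{sec:classification}

The candidate for a model of $W$ is the telescope of its idempotent. We show that it is a model when $\theta$ is stable, and that the existence of weak limits forces stability.

\subsection{Telescopes}

In this subsection $W$ lifts arrows, $X$ is a presentation, and $\theta$ is an idempotent of $W$.

\begin{defn}[the telescope]
Put $X^0=X$ and $p_0=\id_X$. Given $p_n\colon X^n\to X$, attach cells of positive dimension to factor $\theta p_n$ as
\[
X^n\longrightarrow X^{n+1}\xrightarrow{\ p_{n+1}\ }X,
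\]
where $p_{n+1}$ lifts against $\partial\Delta^m\to\Delta^m$ for all $m\ge1$. Both maps are bijective on vertices. So $p_{n+1}$ is a trivial fibration, $X^{n+1}$ is fibrant, and $hX^{n+1}=W$. The \emph{telescope} $Y=\bigcup_nX^n$ is fibrant and cofibrant, with $hY=W$. We write $j_n\colon X^n\to Y$ for the inclusions, and $i=j_0$.
\end{defn}

\begin{lem}\label{lem:r}
There is a map $r\colon Y\to X$ with $hr=\id_W$ and $ri=\theta$, such that $e=ir$ satisfies $ej_n\sim j_n$ for all $n$. In particular $i\theta=ei\sim i$.
\end{lem}

\begin{proof}
We construct compatible maps $r_n\colon X^n\to X$ with $r_n\sim\theta p_n$, starting from $r_0=\theta$. We have $r_n\sim\theta^2p_n$, and $\theta^2p_n$ is the restriction of $\theta p_{n+1}$ to $X^n$. So $r_{n+1}$ exists by \ref{ntn:sim}(ii). Let $r$ be the union of the $r_n$.

Let $i'\colon X\to X^{n+1}$ and $j'\colon X^n\to X^{n+1}$ be the inclusions. Then
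\[
p_{n+1}i'r_n=\theta^{n+1}r_n\sim\theta^{n+2}p_n\sim\theta p_n=p_{n+1}j'.
\]
Hence $i'r_n\sim j'$ by \ref{ntn:sim}(i), and composing with $j_{n+1}$ gives $ej_n\sim j_n$.
\end{proof}

\begin{lem}\label{lem:stable}
The idempotent $\theta$ is stable if and only if $e$ is $\pi$-surjective. In that case $e\cong\id_Y$ in $h\{Y,Y\}$.
\end{lem}

\begin{proof}
Suppose that $e=ir$ is $\pi$-surjective. Then so is $i$, because every edge of $X$ is homotopic to one in the image of $r$. So also is $i\theta=ei$. Thus
\[
i_*\theta_*\pi(\phi)=\pi(i\theta\phi)=i_*\pi(\theta\phi).
\]
Applying $r_*$ gives $\theta^2_*\pi(\phi)=\theta_*\pi(\theta\phi)$, which is stability.

Conversely, the maps $p_n$ identify $\pi(i\phi)$ with the colimit of the sequence
\[
\pi(\phi)\xrightarrow{\ \theta_*\ }\pi(\theta\phi)\xrightarrow{\ \theta_*\ }\pi(\theta^2\phi)\longrightarrow\cdots.
\]
If $\theta$ is stable, any two consecutive terms have the same image in the colimit, so $i$ is $\pi$-surjective. Since $ei\sim i$, so is $e$.

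Now assume that these conditions hold, and consider the action of $e$ on a hom-space $N$ of $Y(a)$. A map from a finite simplicial set to $N$ factors through a hom-space of some $X^n(a)$. By Lemma~\ref{lem:r} and \ref{ntn:sim}(iii), it is freely homotopic to its composite with $e$. It follows that $e$ is bijective on $\pi_0$ and injective on all homotopy groups.

For surjectivity, let $m\ge2$ and $\beta'\in\pi_m(N,e\phi)$. Transport $\beta'$ along any path to get $\beta\in\pi_m(N,\phi)$. Then $e_*\beta$ is freely homotopic to $\beta'$, so $\beta'=\lambda\cdot e_*\beta$ for some $\lambda\in\pi_1(N,e\phi)$. By hypothesis $\lambda=e_*\mu$ for some $\mu$, and so $\beta'=e_*(\mu\cdot\beta)$.

Thus $e$ is a pointwise equivalence. As $Y$ is fibrant and cofibrant, $e$ has a homotopy inverse. Finally $e^2=i\theta r\sim ir=e$, and cancelling $e$ gives $e\cong\id_Y$.
\end{proof}

\begin{prop}\label{prop:telescope-model}
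If $\theta$ is stable, then $Y$ is a model of $W$.
\end{prop}

\begin{proof}
Let $E$ be fibrant. The comparison functor $h\{Y,E\}\to\{W,hE\}$ is conservative by Lemma~\ref{lem:conservative}. By Observation~\ref{obs:cones}, each cone has the form $hf=h(fr)$ for some $f\colon X\to E$, so the functor is surjective on objects.

Since $i\theta r\sim e\cong\id_Y$, every object $g$ of $h\{Y,E\}$ is isomorphic to $(gi)\theta r$. It therefore suffices to check fullness on objects $f\theta r$ and $f'\theta r$. A modification between their images is a modification $hf\to hf'$. This lifts to an edge $f\theta\to f'\theta$ by Proposition~\ref{prop:theta}, and we precompose that edge with $r$.
\end{proof}

The following result does not assume stability.

\begin{prop}\label{prop:restriction}
Let $E$ be a fibrant simplicial weight that has a weak $W$-limit as a diagram. If $g,g'\colon Y\to E$ satisfy $gi\cong g'i$, then $g\cong g'$.
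\end{prop}

\begin{proof}
Let $P$ be the weak limit. For a quasi-category $K$, the set $[K,P]$ is naturally the set of isomorphism classes in $\{W,h(E^K)\}$. Since $\{X,E\}^K\cong\{X,E^K\}$, the comparison functors induce a function
\[
[K,\{X,E\}]\longrightarrow[K,P],
\]
natural in $K\in\Ho(\qCat)$. It is surjective by Observation~\ref{obs:cones}. By Proposition~\ref{prop:theta} and Lemma~\ref{lem:conservative}, it identifies $f$ and $f'$ if and only if $f\theta\cong f'\theta$. So $[-,P]$ is the image of the idempotent $\theta^*$ on $[-,\{X,E\}]$. By the Yoneda lemma, $\theta^*$ splits through $P$ in $\Ho(\qCat)$.

Let $M$ and $Q$ be the maximal Kan complexes in $\{X,E\}$ and $P$. We have obtained maps $u\colon M\to Q$ and $v\colon Q\to M$ with $vu\simeq\theta^*$ and $uv\simeq\id_Q$.

The maximal Kan complex $L$ in $\{Y,E\}$ is the limit of the tower of Kan fibrations formed by the maximal Kan complexes in the $\{X^n,E\}$. The maps $p_n^*$ give a levelwise equivalence to this tower from
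\[
M\xleftarrow{\ \theta^*\ }M\xleftarrow{\ \theta^*\ }M\longleftarrow\cdots.
\]
By \ref{rec:facts}(iv) we may replace $\theta^*$ by $vu$. So $L$ is the homotopy limit of
\[
M\xleftarrow{\ v\ }Q\xleftarrow{\ u\ }M\xleftarrow{\ v\ }Q\longleftarrow\cdots,
\]
and $i^*$ is the projection to the first term. The copies of $Q$ form a cofinal subtower whose transition maps are equivalences. Hence $i^*\colon L\to M$ is homotopic to an equivalence $L\to Q$ followed by $v$. As $v$ has a left homotopy inverse, $i^*$ is injective on components.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For a weight $W$ on a small 2-category, the following are equivalent.
\begin{enumerate}
\item $\qCat_2$ has all weak $W$-limits.
\item The homotopy 2-category of every $\infty$-cosmos has all weak $W$-limits.
\item Every diagram of $(2,1)$-categories has a weak $W$-limit in $\qCat_2$.
\item $W$ lifts arrows, and some idempotent of $W$ is stable.
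\item $W$ has a model.
\end{enumerate}
When these conditions hold, every idempotent of $W$ is stable and its telescope is a model.
\end{thm}

\begin{proof}
Clearly (ii) implies (i) and (i) implies (iii). Proposition~\ref{prop:telescope-model} shows that (iv) implies (v), and Proposition~\ref{prop:model} shows that (v) implies (ii).

Assume (iii). Then $W$ lifts arrows by Lemma~\ref{lem:necessary}. Let $\theta$ be any idempotent of $W$, with telescope $Y$, and consider the unit $\eta\colon Y\to\tau Y$. By hypothesis $\tau Y$ has a weak $W$-limit, and $\eta ei\cong\eta i$ by Lemma~\ref{lem:r}. Proposition~\ref{prop:restriction} now gives $\eta e\cong\eta$. Since $\eta$ induces isomorphisms on the groups $\pi(\phi)$, so does $\eta e$, and hence so does $e$. By Lemma~\ref{lem:stable}, $\theta$ is stable. This proves (iv) and the final statement.
\end{proof}

\begin{rmk}[a single lifting problem]
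Once $\ob W$ is known to be a retract of a coproduct of representables, the proof of (iv)$\Rightarrow$(v) uses only one instance of the arrow lifting property. This is the lift of $W\to(hC)^\two$ in the proof of Proposition~\ref{prop:theta}. Both that lifting problem and the stability condition depend only on the fundamental groupoids of the hom-spaces of $C$ and $X$.
\end{rmk}

\subsection{Weights indexed by categories}

When $\A$ has no non-identity 2-cells, the stability condition can be dropped and the model can be identified.

\begin{thm}\label{thm:ordinary}
A weight $W$ on an ordinary small category is admissible if and only if it lifts arrows. In that case there is a model $Y$ for which $Y\to W$ is a trivial fibration. The weak $W$-limit of any diagram $D$ is then the homotopy weighted limit $\{Y,D\}$.
\end{thm}

\begin{proof}
Admissible weights lift arrows by Lemma~\ref{lem:necessary}. Conversely, suppose that $W$ lifts arrows. Recall that $\bA=\A$, and fix $a\in\A$.

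For a quasi-category $A$, the formula $E(b)=A^{\A(b,a)}$ defines a fibrant weight. Each $\A(b,a)$ is a set and $h$ preserves products of quasi-categories, so
\[
\{X,E\}\cong A^{X(a)}\qquad\text{and}\qquad\{W,hE\}\cong(hA)^{W(a)}.
\]
Proposition~\ref{prop:theta} thus says that, for functors $F,G\colon X(a)\to A$, every natural transformation $hF\to hG$ lifts to one of the form $F\theta\to G\theta$.

Take $A$ to be a sufficiently large full sub-quasi-category of spaces. Let $G$ be the functor corepresented by a vertex $x$, and let $F=\pi_0G$. Choosing a point in each component gives maps $F(y)\to G(y)$. These are natural up to homotopy, because $F$ takes discrete values. They therefore lift to a transformation $F\theta\to G\theta$.

The action of $\theta$ on hom-spaces is a transformation $u\colon G\to G\theta$. Both $u$ and the composite
\[
G\xrightarrow{\ u\ }G\theta\longrightarrow F\theta\longrightarrow G\theta
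\]
send $\id_x$ into the component of $\id_x$. By the Yoneda lemma they are homotopic. So the action of $\theta$ on each $\Hom_{X(a)}(x,y)$ factors, up to homotopy, through a discrete space.

It follows that $\theta$ kills all homotopy groups of hom-spaces in positive degrees. In particular $\theta$ is stable, so its telescope $Y$ is a model and $W$ is admissible. The hom-spaces of each $Y(a)$ are homotopy discrete, so the isofibration $Y(a)\to W(a)$ is a trivial fibration. Finally, $\{Y,D\}^K\cong\{Y,D^K\}$, so $\{Y,D\}$ is a weak $W$-limit of $D$.
\end{proof}

\begin{cor}\label{cor:cotensor}
For a small category $C$, the 2-category $\qCat_2$ has all weak cotensors by $C$ if and only if $h(A^C)\to(hA)^C$ is smothering for every quasi-category $A$.
\end{cor}

\begin{proof}
The condition is sufficient by \cite[3.3.6]{RV15}. Conversely, take a model $Y$ as in Theorem~\ref{thm:ordinary} and a section of $Y\to C$. The smothering functor $h(A^Y)\to(hA)^C$ factors through the resulting surjective equivalence $h(A^Y)\to h(A^C)$. So $h(A^C)\to(hA)^C$ is smothering.
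\end{proof}

Thus the observation of \cite[3.3.12]{RV15} upgrades to a non-existence result: $\qCat_2$ does not have all weak cotensors by $\two\times\two$.

\begin{rmk}
It is essential here to quantify over all diagrams. Let $A=K(\mathbb Z,2)$. The automorphism groups in $h(A^K)$ are $H^1(K;\mathbb Z)$, which is torsion-free. So $A$ is its own cotensor by the group $\mathbb Z/2$. But $A^{B\mathbb Z/2}$ has two components and is not equivalent to $A$.
\end{rmk}

\section{Examples and counterexamples}\label{sec:examples}

We now compare the admissible weights with those obtained by iterating the constructions of \cite{RV15}.

\subsection{Cellular weights}

\begin{defn}[cellular weights]
A weight is \emph{cellular} if it is obtained from the empty weight by a transfinite composite of pushouts of maps $\A(a,-)\times j$, where $j$ is one of
\[
\emptyset\to\one,\qquad\one\sqcup\one\to\two,\qquad\two\to\iso.
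\]
\end{defn}

A functor is smothering if and only if it has the right lifting property against these three maps. By the small object argument, the retracts of cellular weights are exactly the weights that lift against all pointwise smothering transformations. In particular they lift arrows, by \ref{rec:facts}(iv).

\begin{prop}\label{prop:cellular}
Every cellular weight is admissible. If $\A$ is an ordinary category, so is every retract of a cellular weight.
\end{prop}

\begin{proof}
The second statement follows from Theorem~\ref{thm:ordinary}. For the first, we build a model by imitating the construction of $W$. At each stage we attach the corresponding $j$-cell to a fibrant simplicial weight, and then attach inner horn cells to restore fibrancy. The attaching maps lift because every arrow of a homotopy category is represented by an edge. Since $h$ preserves colimits and finite products and inverts inner horn inclusions, the result is a cofibrant $Y$ with $hY=W$.

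By construction, $Y$ lifts against any pointwise conservative isofibration with the right lifting property against $\partial\Delta^n\to\Delta^n$ for $n=0,1$; here we use \ref{rec:facts}(ii). For fibrant $E$, this applies to both of the maps
\[
E\longrightarrow hE\qquad\text{and}\qquad E^\two\longrightarrow(E\times E)\times_{hE\times hE}(hE)^\two.
\]
Indeed, the second is the Leibniz cotensor of the first with $\partial\Delta^1\to\Delta^1$. It is therefore an isofibration, and its two lifting problems only require filling simplices of dimensions 1 and 2 in $E\to hE$. It is conservative by \ref{rec:facts}(i).

Lifting against the first map shows that $h\{Y,E\}\to\{W,hE\}$ is surjective on objects, and lifting against the second shows that it is full. It is conservative by Lemma~\ref{lem:conservative}.
\end{proof}

This recovers the weak comma objects and weak cotensors of \cite{RV15}.

\subsection{Annihilators}

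Let $M$ be a monoid with a zero element $0$. Let $I$ be a two-sided ideal with $0\in I$ and $1\notin I$, and write $I^2$ for the set of products of two elements of $I$.

\begin{defn}[annihilators]
Let $B$ be the category with an object $x$, whose endomorphism monoid is $M$, and a zero object $z$. Thus there are unique arrows $s\colon z\to x$ and $q\colon x\to z$, and
\[
qs=\id_z,\qquad sq=0,\qquad ms=s,\qquad qm=q\quad(m\in M).
\]
Let $B/I$ be the quotient of $B$ in which all elements of $I$ are identified with $0$.

Let $\A$ have objects $0$ and $1$, with $\A(0,1)=B$ and no other non-identity cells. The weight $W_I$ has $W_I(0)=\one$ and $W_I(1)=B/I$, with action given by the quotient functor. We call a $W_I$-limit an \emph{annihilator of $I$}.
\end{defn}

A diagram consists of quasi-categories $A_0,A_1$ and a functor $B\to h(A_1^{A_0})$. Its category of cones with summit $K$ is the full subcategory of $h(A_0^K)$ on those $k\colon K\to A_0$ for which the whiskered 2-cells $mk$ and $0k$ agree for all $m\in I$.

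\begin{thm}\label{thm:annihilator}
The weight $W_I$ is admissible if and only if $I^2=I$, in which case annihilators of $I$ exist in $\qCat_2$ as strict 2-limits. If $I\ne\{0\}$, then $W_I$ is not a retract of a cellular weight.
\end{thm}

\begin{proof}
Suppose that $I^2=I$. Given a diagram, let $P\subseteq A_0$ be the full sub-quasi-category on the vertices at which $m$ and $0$ have equal components in $hA_1$, for all $m\in I$. We claim that $m=0$ in $h(A_1^P)$ for each $m\in I$. The cones with summit $K$ are then exactly the functors $K\to A_0$ that land in $P$, so $P$ is a strict 2-limit.

To prove the claim, embed $A_1$ fully faithfully in a cocomplete quasi-category $A$, and work in $A^P$, where colimits are computed pointwise. Put $c_0=m$ and choose factorisations $c_n=c_{n+1}a_n$ with $c_{n+1},a_n\in I$. Let $t$ be the colimit of
\[
x\xrightarrow{\ a_0\ }x\xrightarrow{\ a_1\ }x\longrightarrow\cdots,
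\]
and let $\iota\colon x\to t$ be the leg at the first term. The $c_n$ form a cocone in $h(A^P)$, which lifts to $A^P$ by \ref{rec:facts}(iv). So $m=\kappa\iota$ for some $\kappa\colon t\to x$.

At any vertex of $P$, each $a_n$ is homotopic to $sq$. By \ref{rec:facts}(iv), the sequence there has the same colimit as $x\xrightarrow{q}z\xrightarrow{s}x\xrightarrow{q}z\to\cdots$, in which the copies of $z$ are cofinal and are joined by isomorphisms. Hence $\iota s\colon z\to t$ is invertible at each vertex, and so is invertible.

Now $\kappa\iota s=ms=s$ gives $\kappa=s(\iota s)^{-1}$. So $m=sq'$, where $q'=(\iota s)^{-1}\iota$. Finally $q=qm=qsq'=q'$, whence $m=sq=0$.

Suppose instead that there is some $m\in I\setminus I^2$. Consider the inclusion of pointed left $M$-sets $I/I^2\to M/I^2$. Let $Z$ be its mapping cone, and let
\[
f\colon Z\longrightarrow\Sigma(I/I^2)
\]
be the canonical map to the suspension. The monoid $M$ acts on $f$, with $0$ acting by the constant map. This defines a diagram $D$ with $A_0=\two$ and with $A_1$ a small full sub-quasi-category of pointed spaces, in which $x$ is $f$ and $z$ is the identity of the point.

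Every element of $I$ acts by a null-homotopic map on $Z\simeq M/I$ and on $\Sigma(I/I^2)$. So $\{W_I,hD\}=\two$. If the non-identity arrow of this category lifted to a cone in $h(D^\two)$, then $m$ would equal $0$ as an endomorphism of $f$ in $h(A_1^\two)$. It would then act by a null-homotopic map on the cofibre of $f$, which is $\Sigma(M/I^2)$. This is impossible, since on first homology it sends the class of $1$ to the non-zero class of $m$. So $W_I$ does not lift arrows and is not admissible.

For the last statement, consider the quotient map $\A(0,-)\to W_I$. It is pointwise smothering: an equation $ab=1$ holds in $B/I$ only if it holds in $B$, and $x$ and $z$ are not isomorphic in $B/I$. If $W_I$ were a retract of a cellular weight, this map would have a section. By the Yoneda lemma the section would also be a left inverse, since $\A(0,0)=\one$. Then $B\to B/I$ would be faithful, forcing $I=\{0\}$.
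\end{proof}

\begin{ex}
The monoid $\{1,m,0\}$ with $m^2=m$, and the ideal $\{m,0\}$, give an admissible weight on a finite 2-category that is not a retract of a cellular weight. Another example is the additive monoid $[0,\infty]$, whose zero is $\infty$, with the ideal $(0,\infty]$. In the second example every idempotent of $B$ already splits, so the phenomenon is not caused by missing retracts.

If instead we take $\{1,m,0\}$ with $m^2=0$, the annihilator of $\{m,0\}$ is the equifier of $m$ and $0$, and it is not admissible. So $\qCat_2$ does not have all weak equifiers.
\end{ex}

\subsection{Weights that are not admissible}

The stability condition cannot be removed from Theorem~\ref{thm:main}.

\begin{prop}\label{prop:unstable}
There is a weight on a finite 2-category that is a retract of a cellular weight, and so lifts arrows, but is not admissible.
\end{prop}

\begin{proof}
Let $\A$ have objects $0$ and $1$. Its non-identity cells are two 1-cells $f,g\colon0\to1$ and an idempotent 2-cell $\epsilon\colon f\Rightarrow f$. Let $W'$ be obtained from $\A(0,-)$ by adjoining an arrow $\phi\colon g\to f$ at the object $1$. This weight is cellular. Let $W$ be its quotient by the relation $\epsilon\phi=\phi$. The assignment $\phi\mapsto\epsilon\phi$ defines a section of $W'\to W$.

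By \cite{FH}, there is a Kan complex $N$ with an idempotent endomorphism in the unpointed homotopy category that does not split there. One may take $N$ to be the classifying space of Thompson's group $F$; see also \cite[\S8.5.7]{Ker}. Define a diagram by taking $D(0)=\Delta^0$ and letting $D(1)$ be the full sub-quasi-category of spaces on the point and $N$. Let $g$ select the point, $f$ select $N$, and $\epsilon$ be the given idempotent.

The category $\{W,h(D^K)\}$ is discrete, with objects the classes $\phi\in[K,N]$ such that $\epsilon\phi=\phi$. A weak limit $P$ would represent this functor on $\Ho(\qCat)$, and so would split $\epsilon$. The maximal Kan complex in $P$ would then split $\epsilon$ in the homotopy category of spaces, a contradiction.
\end{proof}

We finish with a familiar limit that already fails the arrow lifting property.

\begin{ex}[Eilenberg--Moore objects]
Let $G$ be a countable group that is not free. Choose a surjection $F\to G$ from a countable free group whose kernel $N$ is non-abelian. Then $N$ has trivial centre, so $F\cong G\times_{\Out N}\Aut N$.

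Let $A$ be the quasi-category of countable spaces, with the monad $G\times-$. The homomorphism $G\to\Out N$ makes $BN$ an algebra in $hA$, and $*\to BN$ is a map of algebras there. The automorphism group of this map in $h(A^\two)$ is $\Aut N$. So a lift to an algebra in $h(A^\two)$ would be a lift of $G\to\Out N$ to $\Aut N$, that is, a section of $F\to G$. No section exists, because subgroups of free groups are free.

Hence the weight for Eilenberg--Moore objects does not lift arrows, and $\qCat_2$ does not have all weak Eilenberg--Moore objects.
\end{ex}

\end{document}
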